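\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aconv}{\operatorname{aconv}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\cN}{\mathcal N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal tensor representations and martingale cotype 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03; 46B20; 46B28}
\keywords{Norm-attainment; Projective tensor product; Martingale cotype; Renorming.}

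\begin{document}

\begin{abstract}
Let $X$ and $Y$ be infinite-dimensional real reflexive spaces with Fr\'echet differentiable norms. We prove that if every tensor in $X\pten Y$ attains its projective norm, then both spaces have martingale cotype 2, and so are superreflexive. This is sharp: every infinite-dimensional space of martingale cotype 2 is isomorphic to a factor of such a product. In particular, $\ell_p$ and $\ell_q$, $1<p,q<\infty$, have Fr\'echet differentiable renormings for which every tensor attains its norm exactly when $p,q\leq 2$. We also show that only the spaces $\ell_1(\Gamma)$ give norm-attainment of all tensors against every second factor, while for any two separable infinite-dimensional spaces a small renorming makes the norm-attaining tensors residual.
\end{abstract}

\maketitle

\section{Introduction}

Some of the central theorems on norm-attainment turn the existence of extremal vectors into an isomorphic property. James's theorem does so for reflexivity, and the work of Bourgain and Huff does so for the Radon--Nikod\'ym property. Our goal is a theorem of this kind for optimal representations.

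A tensor $u\in X\pten Y$ \emph{attains its norm} if $u=\sum_i x_i\otimes y_i$ with $\norm u=\sum_i\norm{x_i}\norm{y_i}$. The set $\NA_\pi(X\pten Y)$ of these tensors was introduced in \cite{DJRR}, and a basic problem since then has been to decide when
\begin{equation}\label{eq:all}
\NA_\pi(X\pten Y)=X\pten Y.
\end{equation}
The results closest to ours are the following.
\begin{enumerate}
\item Equality \eqref{eq:all} holds if
\begin{itemize}
\item both spaces are finite-dimensional, both are Hilbert spaces, or one is $\ell_1(\Gamma)$ \cite{DJRR};
\item $X$ is finite-dimensional and polyhedral and $Y$ is a dual space \cite{DGJR};
\item $X$ is the dual of a subspace of an $\ell_1$-predual \cite{GGR} or of a II-polyhedral space \cite{HKMR} and $Y$ is a dual space, under an approximation hypothesis;
\item $X=L_1(\mu)$ and $Y$ is countably convexly generated \cite{GG}.
\end{itemize}
\item Garc\'ia-Lirola and Guerrero-Viu \cite{GG} describe $\NA_\pi(L_1(\mu)\pten Y)$ for strictly convex $Y$. If $\dim Y\geq2$, they obtain \eqref{eq:all} only for purely atomic $\mu$.
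\item Reflexivity is not enough. Han, Kim, Mart\'in and Rueda Zoca \cite{HKMR} show that \eqref{eq:all} fails in $\ell_p\pten\ell_q$ if $1/p+1/q<1$. Jung \cite{Jung} shows that every infinite-dimensional space has a renorming $Z$ such that it fails in $Z\pten Z$.
\end{enumerate}
As far as we know, Hilbert spaces were the only infinite-dimensional reflexive pairs known to satisfy \eqref{eq:all}. The counterexamples in (3) depend on particular norms, and say nothing about the isomorphic structure that \eqref{eq:all} requires. We determine, up to isomorphism, which spaces can appear in \eqref{eq:all} when both factors are reflexive, infinite-dimensional and Fr\'echet smooth. They are exactly the spaces of martingale cotype 2, that is, those having an equivalent norm with modulus of convexity of power type 2.

The paper is arranged as follows. Section \ref{sect:prelim} contains notation and four lemmas on convex functions. In Section \ref{sect:nec} we prove the main result, the necessity of martingale cotype 2 (Theorem \ref{thm:main}). It holds even when the second factor is the Euclidean plane. Section \ref{sect:suf} gives the converse. If $X$ is 2-uniformly convex and $1<p<2$, then $\ell_p$ has a uniformly smooth renorming $Y$ satisfying \eqref{eq:all} (Theorem \ref{thm:renorm}). The characterization is Corollary \ref{cor:char}, and Corollary \ref{cor:lp} treats the pairs $(\ell_p,\ell_q)$. Section \ref{sect:univ} needs neither reflexivity nor smoothness. There we prove that \eqref{eq:all} holds for every $Y$ only if $X=\ell_1(\Gamma)$ isometrically (Theorem \ref{thm:univ}). We also prove that, for separable spaces, residuality of $\NA_\pi(X\pten Y)$ imposes no isomorphic restriction (Theorem \ref{thm:residual}). In particular this set can be residual and proper, which answers a question of Rueda Zoca recorded in \cite{GG}.

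\section{Notation and Preliminaries}\label{sect:prelim}

All Banach spaces are real. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$.

\subsection{Convexity and smoothness}
A norm is \emph{2-uniformly convex} if, for some $c>0$ and all $x,x'$,
\begin{equation}\label{eq:2conv}
\norm{\tfrac{x+x'}2}^2\leq\tfrac12\norm x^2+\tfrac12\norm{x'}^2-c\norm{x-x'}^2 .
\end{equation}
In that case
\begin{equation}\label{eq:2exp}
f(x-x')\geq c\norm f\norm{x-x'}^2\quad\text{whenever } x,x'\in B_X \text{ and } f(x)=\norm f .
\end{equation}
A norm is 2-uniformly convex if and only if its dual norm is \emph{2-uniformly smooth}, that is, $\norm{f+h}+\norm{f-h}\leq2+C\norm h^2$ for $\norm f=1$. With another constant, this is the same as $\norm{f+h}^2+\norm{f-h}^2\leq2\norm f^2+C\norm h^2$ for all $f,h$. By Pisier's theorem \cite{Pisier}, a space has \emph{martingale cotype 2} if and only if it has an equivalent 2-uniformly convex norm, and we only use the notion in this form. For $1<p<\infty$, the spaces $\ell_p$ and $L_p[0,1]$ have it exactly when $p\leq2$.

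\subsection{Projective tensor product and norm-attainment}
We identify $(X\pten Y)^*$ with the bounded bilinear forms on $X\times Y$; see \cite{Ryan}. Put $\Omega=B_X\times B_Y$ and
\[\cN(T)=\{p\in\Omega: T(p)=\norm T\}.\]
This set is invariant under $p\mapsto-p$. A norm-one tensor $u$ attains its norm if and only if $u=\sum_i\lambda_ia_i\otimes b_i$ with $\lambda_i>0$, $\sum_i\lambda_i=1$ and $(a_i,b_i)\in\Omega$. If also $T(u)=\norm T=1$, then every $(a_i,b_i)$ lies in $\cN(T)$. For reflexive $X$ and $Y$, we give $\Omega$ the product of the weak topologies. It is then compact, and the forms in the norm closure of $X^*\otimes Y^*$ are continuous on it.

\subsection{Auxiliary results}
Fr\'echet differentiability enters our arguments only through the next lemma.

\begin{lema}\label{lema:gain}
Let $X$ be reflexive with a Fr\'echet differentiable norm, $F\subseteq X^*$ a finite-dimensional subspace and $r>0$. There are $\gamma>0$ and a closed finite-codimensional subspace $Z\subseteq X^*$ such that $\norm{f+z}\geq\norm f+\gamma$ for all $f\in3B_F$ and all $z\in Z$ with $\norm z\geq r$.
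\end{lema}

\begin{proof}
Given $f\in 3B_F$, take $x_f\in S_X$ with $f(x_f)=\norm f$. If $z(x_f)=0$, then $\norm{f+z}\geq\norm f$. If $z_n(x_f)=0$ and $\norm{f+z_n}\to\norm f$, then $z_n\to0$ by \v Smulyan's lemma (trivially if $f=0$). So there is $\gamma_f>0$ such that $\norm{f+z}\geq\norm f+3\gamma_f$ when $z(x_f)=0$ and $\norm z\geq r$. Cover $3B_F$ by finitely many balls $B(f,\gamma_f)$. Let $\gamma$ be the least of their radii and $Z$ the annihilator of the corresponding $x_f$.
\end{proof}

The second lemma finds, close to a given subspace, a region where the dual norm is curved at a prescribed scale. It is essential that $c$ does not depend on that scale.

\begin{lema}\label{lema:curved}
Let $Y$ be infinite-dimensional and reflexive with a Fr\'echet differentiable norm, $G\subseteq Y^*$ a finite-dimensional subspace and $0<r<1$. There is $c>0$ such that, for every $\tau_*>0$, there are $k,l\in B_{Y^*}$ with
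\[\norm{g+\tau l}+\norm{g-\tau l}\geq2\norm g+c\tau^2\]
whenever $\tau_*\leq\tau\leq\frac14$ and $g\in3B_G+\alpha k+\beta l$ with $\frac r4\leq\alpha\leq\frac14$ and $|\beta|\leq\frac14$.
\end{lema}

\begin{proof}
Take $Z$ and $\gamma$ from Lemma \ref{lema:gain} applied to $G$ and $r/8$. Put $c=\gamma r^2/32$ and $\eta=c\tau_*^2/4$. By Dvoretzky's theorem, $Z$ has subspaces of arbitrarily large dimension carrying a Euclidean norm with $\frac12|z|\leq\norm z\leq|z|$. By Milman's theorem, any fixed number of 1-Lipschitz functions on a Euclidean sphere of large enough dimension have arbitrarily small oscillation on a common great circle (see \cite{MS} for both results). Apply this to the functions $z\mapsto\norm{g_0+\sigma z}$, with $(g_0,\sigma)$ in a fine finite net of $3B_G\times[0,1]$. We get $k,l\in B_Z$ with $\norm k\geq\frac12$ such that, for every $g_0\in3B_G$,
\[\Big|\norm{g_0+\alpha k+\beta l}-\chi\big(\sqrt{\alpha^2+\beta^2}\big)\Big|\leq\eta\quad(\alpha^2+\beta^2\leq1),\qquad\text{where }\chi(\sigma)=\norm{g_0+\sigma k}.\]
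The function $\chi$ is convex and $\chi(r/4)\geq\chi(0)+\gamma$. Hence $\chi(\sigma)-\gamma\sigma$ is convex and non-decreasing for $\sigma\geq r/4$. For $\alpha\geq r/4$, the second derivative of $\beta\mapsto\sqrt{\alpha^2+\beta^2}$ is at least $r^2/16$ as long as $\alpha^2+\beta^2\leq1$. Therefore
\[\norm{g+\tau l}+\norm{g-\tau l}-2\norm g\geq\gamma r^2\tau^2/16-4\eta\geq c\tau^2.\qedhere\]
\end{proof}

Next comes a uniform version of the usual passage from smooth functions to smooth norms (compare \cite{FWZ}).

\begin{lema}\label{lema:rough}
Let $Z$ be a Banach space with no equivalent 2-uniformly smooth norm, and let $r,\gamma,K>0$. There is $\sigma_*>0$ with the following property. If $\psi\colon Z\to\R$ is convex and 2-Lipschitz and $\psi\geq\psi(0)+\gamma$ on $rS_Z$, then there are $w,h\in rB_Z$ with $\norm h\geq\sigma_*$ and
\[\psi(w+h)+\psi(w-h)-2\psi(w)>K\norm h^2.\]
\end{lema}

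\begin{proof}
Otherwise take a counterexample $\psi_n$ for each $\sigma_*=1/n$. After symmetrizing and subtracting a constant, $\psi_n$ is even and vanishes at $0$. A pointwise cluster point $\psi$ is even, convex and 2-Lipschitz, is at least $\gamma$ on $rS_Z$, and satisfies $\psi(w+h)+\psi(w-h)-2\psi(w)\leq K\norm h^2$ for all $w,h\in rB_Z$. The set $\{\psi\leq\gamma\}\subseteq rB_Z$ is the ball of an equivalent norm $|\cdot|$, and $|z|\leq\max\{1,\psi(z)/\gamma\}$.

Let $|w|=1$ and let $\xi$ be a subgradient of $\psi$ at $w$, so that $\norm\xi\leq2$ and $\xi(w)\geq\gamma$. For $h_0\in\ker\xi\cap rB_Z$ we have $\psi(w\pm h_0)\geq\gamma$, and hence $\psi(w\pm h_0)\leq\gamma+K\norm{h_0}^2$. Write a small $h$ as $\alpha w+h_0$ with $h_0\in\ker\xi$. Then $|\alpha|+\norm{h_0}=O(\norm h)$, so $|w\pm h|\leq1\pm\alpha+O(\norm h^2)$ uniformly in $w$. Thus $|\cdot|$ is 2-uniformly smooth, a contradiction.
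\end{proof}

The last lemma says that a large average second difference in one variable forces a change of gradient which is almost entirely in that variable.

\begin{lema}\label{lema:vertical}
Let $\zeta$ be a smooth compactly supported probability density on $\R^d$ and $\eta>0$. There is $K>0$ with the following property. Let $\varphi(a,\lambda)$ be a convex Lipschitz function on $\R^d\times\R$ which is 1-Lipschitz in $a$, and suppose that, for some $\sigma>0$,
\[\int\big(\varphi(a,\sigma)+\varphi(a,-\sigma)-2\varphi(a,0)\big)\zeta(a)\,da\geq K\sigma^2.\]
Then there are $a\in\operatorname{supp}\zeta$ and $-2\sigma<\lambda^-<\lambda^+<2\sigma$ such that $\varphi$ is differentiable at $(a,\lambda^\pm)$ and
\[|\nabla_a\varphi(a,\lambda^+)-\nabla_a\varphi(a,\lambda^-)|+4\sigma\leq\eta\big(\partial_\lambda\varphi(a,\lambda^+)-\partial_\lambda\varphi(a,\lambda^-)\big).\]
\end{lema}

\begin{proof}
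Choose $\lambda^\pm$ with $\sigma<\pm\lambda^\pm<2\sigma$ such that $\varphi$ is differentiable at $(a,\lambda^\pm)$ for almost every $a$. Put
\begin{align*}
I&=\int|\nabla_a\varphi(a,\lambda^+)-\nabla_a\varphi(a,\lambda^-)|\,\zeta\,da,\\
J&=\int\big(\partial_\lambda\varphi(a,\lambda^+)-\partial_\lambda\varphi(a,\lambda^-)\big)\zeta\,da.
\end{align*}
By convexity, $J\geq K\sigma$. We claim that $I^2\leq4\sigma AJ$, where $A=\int|\nabla\zeta|$. If $\varphi$ is smooth, positivity of its Hessian gives $|\nabla_a\partial_\lambda\varphi|^2\leq(\sum_i\partial_{a_i}^2\varphi)\,\partial_\lambda^2\varphi$. Integration by parts gives $\int\zeta\sum_i\partial_{a_i}^2\varphi\,da\leq A$ for each $\lambda$. The claim then follows from the Cauchy--Schwarz inequality on $\R^d\times[\lambda^-,\lambda^+]$. In general we mollify $\varphi$; the gradients converge boundedly at every point of differentiability.

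Hence $I+4\sigma\leq(2\sqrt{A/K}+4/K)J\leq\eta J$ if $K$ is large, and some $a$ is as required.
\end{proof}

\section{Norm-attainment in $X\pten Y$ with $X$ and $Y$ reflexive and smooth}\label{sect:nec}

This section is devoted to our main theorem.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be reflexive spaces with Fr\'echet differentiable norms. Assume that $Y$ is infinite-dimensional, or is a Euclidean space of dimension at least 2. If $\NA_\pi(X\pten Y)=X\pten Y$, then $X$ has martingale cotype 2.
\end{thm}

Until the end of the proof, $X$ and $Y$ are as in the first two sentences of the theorem, and $X$ fails martingale cotype 2. We shall perturb a finite-rank form so that one of its norming pairs splits into two, while the others survive and all remain linearly independent. Iteration produces a tensor whose optimal representing measures have no atoms. Non-atomic measures are also behind the examples in \cite{HKMR,Jung}, where they come from an explicit norm.

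For finite-dimensional $F\subseteq X^*$ and $G\subseteq Y^*$, write $q(x,y)=(x|_F,y|_G)$. We give $F^*\times G^*$ the maximum norm. By reflexivity, $q(\Omega)=B_{F^*}\times B_{G^*}$.

\begin{defi}
A norm-one form $T\in F\otimes G$ is \emph{peaked} over $(F,G)$, with \emph{peaks} $p_j=(x_j,y_j)\in\cN(T)$, $1\leq j\leq N$, if the $x_j|_F$ are linearly independent and $q(\cN(T))=\{\pm q(p_j):1\leq j\leq N\}$.
\end{defi}

The unit vectors $y_j|_G$ are then pairwise non-collinear. Indeed, if $y_i|_G=\pm y_j|_G$ with $i\neq j$, then $(\frac12(x_j\pm x_i),y_j)\in\cN(T)$, which independence rules out.

The next lemma reduces independent clusters of norming pairs to single points. Its first step is a form of the common supporting hyperplane theorem for separated convex sets \cite{Bis}.

\begin{lema}\label{lema:reduce}
Let $S\in F\otimes G$ have norm one, and let $\cN(S)=\bigcup_{j=1}^n\pm K_j$ with each $K_j$ compact and non-empty. Suppose that
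\begin{itemize}
\item[a)] for some $g\in G$, the function $(x,y)\mapsto g(y)$ has a constant non-zero sign on each $K_j$;
\item[b)] for some linear $L\colon X\to\R^n$ with coordinates in $F$, the vectors $Lz_1,\dots,Lz_n$ are independent whenever $z_j\in\conv\{x:(x,y)\in K_j\}$.
\end{itemize}
Then, for every $\varepsilon>0$, there is a form $T'$ peaked over $(F,G)$, with peaks $p'_1,\dots,p'_n$, such that $\norm{T'-S}<\varepsilon$ and $\operatorname{dist}(q(p_j'),q(K_j))<\varepsilon$.
\end{lema}

\begin{proof}
Passing to quotients, assume that $X=F^*$ and $Y=G^*$. Choose compact neighbourhoods $W_j$ of $K_j$ in $\Omega$, of radius less than $\varepsilon$, which still satisfy a) and b). The $2n$ sets $\pm W_j$ are pairwise disjoint. Put $\beta(x,y)=g(y)Lx$. By a) and b), the matrices whose $j$-th row lies in $\conv\beta(W_j)$ for every $j$ form a compact set of invertible matrices.

For a form $R$, define $H_R\colon\R^n\to\R^n$ by $H_R(\xi)_j=\max_{W_j}(R+\langle\xi,\beta\rangle)$. The number $H_R(\xi)_j-H_R(\xi')_j$ lies between two values of $\langle\xi-\xi',\beta\rangle$ on $W_j$. So $H_R(\xi)-H_R(\xi')$ is the image of $\xi-\xi'$ under one of the above matrices, and
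\begin{equation}\label{eq:H}
|H_R(\xi)-H_R(\xi')|\geq\varepsilon_0|\xi-\xi'|
\end{equation}
with $\varepsilon_0>0$ independent of $R$. Thus the continuous map $H_R$ has closed range, and it is onto by invariance of domain.

Let $\mathcal B$ be the closed set of forms $R$ with $\max_{W_j}R=1$ for all $j$. It contains $S$, and every $R\in\mathcal B$ near $S$ has norm one and satisfies $\cN(R)\subseteq\bigcup_j\pm W_j$. The map $R\mapsto\cN(R)$ is upper semicontinuous with non-empty compact values. By Fort's theorem \cite{Fort}, its restriction to $\mathcal B$ is also lower semicontinuous at a dense set of points. Let $T'$ be such a point near $S$.

Fix any form $R$. By surjectivity and \eqref{eq:H}, for $t>0$ there are forms $R_t=R+\langle\xi_t,\beta\rangle$ with $T'+tR_t\in\mathcal B$ and $(\xi_t)$ bounded. Let $R_t\to R_0$ along a sequence $t\to0$. If $p\in\cN(T')$, then $R_t(p)\leq0$. There are also $p_t\in\cN(T'+tR_t)$ with $p_t\to p$, and these satisfy $R_t(p_t)\geq0$. Hence $R_0(p)=0$. So every form agrees on $\cN(T')$ with a combination of the coordinates of $\beta$, and the tensors $x\otimes y$, $(x,y)\in\cN(T')$, span a space of dimension at most $n$.

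Pick $p_j'=(x_j,y_j)\in\cN(T')\cap W_j$. The $x_j$ are independent by b), so the $x_j\otimes y_j$ form a basis of that space. The $y_j$ are pairwise non-collinear, since otherwise a segment in $\cN(T')$ would join two of the sets $\pm W_j$. Therefore a combination of the $x_j\otimes y_j$ has rank one only if exactly one coefficient is non-zero. It follows that $\cN(T')=\{\pm p'_j: 1\leq j\leq n\}$.
\end{proof}

We can now split a peak.

\begin{prop}\label{prop:split}
Let $T$ be peaked over $(F,G)$ with peaks $p_1,\dots,p_N$, put $p_0=p_1$, and let $\varepsilon>0$. There is a form $T'$, peaked over some $(F',G')$ with $F'\supseteq F$ and $G'\supseteq G$ and with peaks $p_0',\dots,p_N'$, such that $\norm{T'-T}<\varepsilon$ and $\norm{q(p_j')-q(p_j)}<\varepsilon$ for $0\leq j\leq N$. Here $q$ refers to $(F,G)$.
\end{prop}

\begin{proof}
We use three positive parameters $\delta,r,\kappa$, chosen in this order. Each is sufficiently small in terms of the data and of the preceding ones. Constants denoted by $C$ or $C_0$ depend only on $T$, its peaks, and fixed bases of $F$ and $G$. Constants denoted by $C'$ may also depend on $\delta$ and $r$, but on no later choice.

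\smallskip\noindent\emph{Step 1: a family of perturbations.}
Write $p_j=(x_j,y_j)$ and put
\[f_1=T(\cdot,y_1),\quad g_1=T(x_1,\cdot),\quad E=f_1\otimes g_1,\quad U_j=\{p\in\Omega:\norm{q(p)-q(p_j)}\leq\delta\}\]
for $1\leq j\leq N$. As $\delta$ is small, the sets $\pm U_j$ have pairwise disjoint projections on $X$, and also on $Y$. Moreover, some $g_*\in G$ has a constant non-zero sign on each $U_j$, and $\frac12\leq f_1(x),g_1(y)\leq1$ on $U_1$. By compactness there is $\rho>0$ such that $T<1-\rho$ outside $\bigcup_j\pm U_j$. Consequently,
\begin{equation}\label{eq:local}
\text{if $T(p)\geq1-\rho$ and $p\in\Omega$ shares a coordinate with a point of $U_1$, then $p\in U_1$.}
\end{equation}

Let $k,l\in B_{Y^*}$; they will be chosen in Step 2. For $p=(x,y)\in U_1$ put $\hat x=x/f_1(x)$, $\hat y=y/g_1(y)$ and
\[v(p)=\big((\hat x-x_1)|_F,\ (\hat y-y_1)|_G,\ \delta k(\hat y),\ \delta l(\hat y)\big)\in\R^d,\]
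where $d=\dim F+\dim G+2$. Then $|v|\leq C\delta\leq1$. For $a\in\R^d$ and $w\in X^*$ define
\[\Psi_{a,w}(p)=\frac{T(p)-1}{E(p)}+rk(\hat y)+w(\hat x)+\langle a,v(p)\rangle+\frac r\delta|v(p)|^2,\qquad\psi(a,w)=\max_{U_1}\Psi_{a,w}.\]
The function $\psi$ is convex, 1-Lipschitz in $a$ and 2-Lipschitz in $w$.

Suppose that $|a|\leq r$ and $\norm w\leq3r$, so that $|\psi(a,w)|\leq Cr$. Let $p^0=(x^0,y^0)$ maximize $\Psi_{a,w}$, and put $v^0=v(p^0)$. The expression
\[T^0=T+E\cdot\Big(rk(\hat y)+w(\hat x)+\Big\langle a+\frac{2r}\delta v^0,v\Big\rangle-\frac r\delta|v^0|^2-\psi(a,w)\Big)\]
defines a bilinear form. Indeed, since $|a+2rv^0/\delta|\leq Cr$, it equals
\begin{equation}\label{eq:T0}
T+(w+f)\otimes g_1+f_1\otimes(g+\alpha_0k+\beta_0l)
\end{equation}
with $f\in F$, $g\in G$, $\norm f+\norm g\leq Cr$ and $|\alpha_0-r|+|\beta_0|\leq C\delta r$. In particular $\norm{T^0-T}\leq C_0r$. On $U_1$ we have
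\begin{equation}\label{eq:D}
D:=\frac{1-T^0}{E}=\psi(a,w)-\Psi_{a,w}+\frac r\delta|v-v^0|^2\ \geq\ \frac r\delta|v-v^0|^2 .
\end{equation}
So $T^0\leq1$ on $U_1$, with equality at $p^0$. By \eqref{eq:local}, the functionals $f^0=T^0(\cdot,y^0)$ and $g^0=T^0(x^0,\cdot)$ have norm one.

Take $Z\subseteq X^*$ and $\gamma$ from Lemma \ref{lema:gain} applied to $F$ and $r/2$. We claim that, for any $k$ and $l$,
\begin{equation}\label{eq:gain}
\psi(a,w)\geq\psi(a,0)+\gamma\qquad(|a|\leq r,\ w\in rS_Z).
\end{equation}
To see this, carry out the construction above for $(a,0)$. Then $f^0\in S_F$, so some $x\in B_X$ satisfies $f^0(x)+g_1(y^0)w(x)\geq1+\gamma$. By \eqref{eq:local}, $p=(x,y^0)\in U_1$. Now \eqref{eq:D} gives
\[\Psi_{a,w}(p)-\psi(a,0)\geq w(\hat x)-D(p)\geq\gamma/E(p)\geq\gamma.\]

\smallskip\noindent\emph{Step 2: two almost norming pairs.}
Fix a smooth probability density $\zeta$ supported in $\{|a|\leq r\}$. If $Y$ is infinite-dimensional, let $c$ be given by Lemma \ref{lema:curved} for $G$ and $r$; otherwise let $c=\frac14$. Now choose $\kappa$. Let $K$ be given by Lemma \ref{lema:vertical} for $\eta=\kappa^4$. The space $Z$ has finite codimension in $X^*$, so it has no equivalent 2-uniformly smooth norm. Let $\sigma_*$ be given by Lemma \ref{lema:rough} for $r,\gamma,K$, and put $\tau_*=2\kappa^2\sigma_*/c$.

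If $Y$ is infinite-dimensional, take $k,l$ from Lemma \ref{lema:curved}. Otherwise take $k=0$ and a unit vector $l$ orthogonal to $g_1$. Every $g^0$ arising in Step 1 then satisfies
\begin{equation}\label{eq:curv}
\norm{g^0+\tau l}+\norm{g^0-\tau l}\geq2+c\tau^2\qquad(\tau_*\leq\tau\leq\tfrac14).
\end{equation}
In the first case this holds because $g^0\in3B_G+f_1(x^0)(\alpha_0k+\beta_0l)$ by \eqref{eq:T0}. In the second it holds because $Y$ is Euclidean and $\norm{g^0-g_1}\leq\delta+C_0r$.

By \eqref{eq:gain}, Lemma \ref{lema:rough} applies to $w\mapsto\int\psi(a,w)\zeta(a)\,da$ on $Z$. It gives $w_0\in rB_Z$ and $h=\sigma e$, with $e\in S_Z$ and $\sigma_*\leq\sigma\leq r$. Apply Lemma \ref{lema:vertical} to $\varphi(a,\lambda)=\psi(a,w_0+\lambda e)$ to get $a$ and $\lambda^\pm$. From now on $w=w_0+\lambda^-e$, and $p^0,v^0,T^0,D,g^0$ correspond to this pair $(a,w)$. Let $p^+$ maximize $\Psi_{a,w_0+\lambda^+e}$, and put
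\[s(p)=e(\hat x-\hat x^0),\qquad\Delta=s(p^+),\qquad\theta=\kappa^2\Delta .\]
At a maximizer $p$, the vector $(v(p),e(\hat x))$ is a subgradient of $\varphi$. So Lemma \ref{lema:vertical} says that
\[|v(p^+)-v^0|+4\sigma\leq\kappa^4\Delta .\]
In particular $\sigma_*\leq\Delta\leq4$. Comparing the values of $\Psi_{a,w_0+\lambda^+e}$ at $p^+$ and $p^0$ gives $\psi(a,w)-\Psi_{a,w}(p^+)\leq4\sigma\Delta$. As $r\leq\delta$, \eqref{eq:D} yields $D(p^+)\leq2\theta^2$.

For the second pair, use \eqref{eq:curv} with $\tau=2\theta/c\in[\tau_*,\frac14]$. For some sign $\omega$,
\[\norm{g^0+\omega\tau l}\geq1+\omega\tau l(y^0)+\tau\theta.\]
Put $b=\omega(l-l(y^0)g^0)$, so that $b(y^0)=0$ and $g^0+\omega\tau l=(1+\omega\tau l(y^0))g^0+\tau b$. A vector $y\in B_Y$ norming this functional satisfies $\tau b(y)\geq\frac12(1-g^0(y))+\tau\theta$. Hence there is $y^-\in[y^0,y]$ with $b(y^-)=\theta$ and $1-g^0(y^-)\leq2\tau\theta=4\theta^2/c$. By \eqref{eq:local}, $p^-=(x^0,y^-)\in U_1$.

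Define $t(p)=\theta/2-b(\hat y)$ on $U_1$. By \eqref{eq:T0}, $b$ is a combination of $k$, $l$ and the basis of $G$ with coefficients bounded by $C$. Thus
\begin{equation}\label{eq:t}
|t-\theta/2|\leq C'|v-v^0| .
\end{equation}
At $p^+$ the right-hand side is at most $C'\kappa^2\theta\leq\theta/4$. In summary,
\begin{equation}\label{eq:wit}
s(p^+)=\Delta,\quad t(p^+)\geq\frac\theta4,\qquad s(p^-)=0,\quad t(p^-)\leq-\frac\theta2,\qquad D(p^\pm)\leq C'\theta^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: splitting and balancing.}
Since $q(p^0)$ is $\delta$-close to $q(p_1)$, for $j\geq2$ we can choose $f_j\in F$ and $g_j\in G$, of norm at most $C$, with
\[f_j(x^0)=0,\qquad f_j(x_i)=1_{i=j}\quad(i\geq2),\qquad g_j(y^0)=0,\qquad g_j(y_j)=1.\]
The forms $B_j=f_j\otimes g_j$ satisfy $|B_j/E|\leq C|v-v^0|^2$ on $U_1$, and $|B_j-1_{i=j}|\leq C\delta$ on $U_i$ for $i\geq2$.

Consider parameters $|\alpha|\leq5$ and $|\xi_j|\leq(C_0+3)r$, $2\leq j\leq N$. On $U_1$ put
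\[\Phi=\kappa(s-\alpha)t-D+\sum_{j\geq2}\xi_jB_j/E .\]
By \eqref{eq:D}, the last sum is at most $C\delta D\leq D/2$ in absolute value, so
\begin{equation}\label{eq:Phi}
\kappa(s-\alpha)t-\tfrac32D\leq\Phi\leq\kappa(s-\alpha)t-\tfrac12D .
\end{equation}
Let $m^\pm$ be the maximum of $\Phi$ on $U_1\cap\{\pm t\geq0\}$, and let $m=\max\{m^+,m^-\}$. These depend continuously on the parameters, and $|m|\leq C\kappa$ because $D\geq 0=D(p^0)$. Put $f_0=e-(e(\hat x^0)+\alpha)f_1$, so that $\norm{f_0}\leq8$ and $f_0(\hat x)=s(p)-\alpha$. Define
\[S=T^0+\kappa f_0\otimes\big(\tfrac\theta2g_1-b\big)-mE+\sum_{j\geq2}\xi_jB_j .\]
Then $\norm{S-T}\leq Cr<\rho$, and $S=1+E(\Phi-m)$ on $U_1$.

We examine the faces of the parameter box. On $U_j$, $j\geq2$, we have $|S-T-\xi_j|\leq(C_0+2)r$. So $\max_{U_j}S-1$ has the sign of $\xi_j$ when $|\xi_j|=(C_0+3)r$. Next, $\kappa\Delta=\theta/\kappa$. Evaluating \eqref{eq:Phi} at $p^\pm$ and using \eqref{eq:wit}, we get
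\[m^\pm\geq\Big(\frac1{8\kappa}-C'\Big)\theta^2\geq\theta^2\quad\text{whenever }\pm(\Delta/2-\alpha)\geq0.\]
In particular $m\geq\theta^2$ always. As $|s|\leq4$, \eqref{eq:Phi} also gives $m^+\leq0$ for $\alpha=5$ and $m^-\leq0$ for $\alpha=-5$. So $m^--m^+$ has the sign of $\alpha$ when $|\alpha|=5$. By the Poincar\'e--Miranda theorem, we can choose the parameters so that
\[m^+=m^-=m\qquad\text{and}\qquad\max_{U_j}S=1\quad(j\geq2).\]
Then $\norm S=1$ and $\cN(S)=\bigcup_{j=0}^N\pm K_j$, where the compact sets
\[K_0=\cN(S)\cap U_1\cap\{t\leq0\},\quad K_1=\cN(S)\cap U_1\cap\{t\geq0\},\quad K_j=\cN(S)\cap U_j\ \ (j\geq2)\]
are all non-empty.

\smallskip\noindent\emph{Step 4: independence.}
On $K_0\cup K_1$ we have $\Phi=m$, so \eqref{eq:Phi} and \eqref{eq:D} give
\[\kappa f_0(\hat x)\,t\geq\theta^2+\frac r{2\delta}|v-v^0|^2 .\]
Thus $f_0(x)$ is negative on $K_0$ and positive on $K_1$. Since $|t|\leq C'(\theta+|v-v^0|)$ by \eqref{eq:t}, we also get $|v-v^0|\leq C'\kappa|f_0(\hat x)|$. As $f_j(x^0)=0$, it follows that
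\begin{equation}\label{eq:cone}
|f_j(x)|\leq C'\kappa|f_0(x)|\qquad((x,y)\in K_0\cup K_1,\ j\geq2).
\end{equation}

Let $L=(f_0,f_1,\dots,f_N)$ and $z_j\in\conv\{x:(x,y)\in K_j\}$. Because $f_0$ has constant sign on $K_0$ and on $K_1$, inequality \eqref{eq:cone} holds for $z_0$ and $z_1$. Suppose that $\sum_{j=0}^N\lambda_jLz_j=0$, and put
\[\Sigma=|\lambda_0f_0(z_0)|+|\lambda_1f_0(z_1)|,\qquad\Lambda=\sum_{j\geq2}|\lambda_j|.\]
The matrix $(f_i(z_j))_{i,j\geq2}$ is $C\delta$-close to the identity, so \eqref{eq:cone} gives $\Lambda\leq C'\kappa\Sigma$. If $\lambda_0\lambda_1\leq0$, the coordinate $f_0$ gives $\Sigma\leq8\Lambda$. If $\lambda_0\lambda_1>0$, the coordinate $f_1$ gives $|\lambda_0|+|\lambda_1|\leq2\Lambda$, and so $\Sigma\leq16\Lambda$. As $\kappa$ is small, $\Sigma=\Lambda=0$ in both cases, and every $\lambda_j$ vanishes.

So Lemma \ref{lema:reduce} applies to $S$, $g_*$ and $L$ over $F'=F+\spann\{w,e\}$ and $G'=G+\spann\{k,l\}$. Since $\delta<\varepsilon$ and $\norm{S-T}\leq Cr<\varepsilon$, it provides $T'$.
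\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct a tensor that does not attain its norm. Any $T_1=f\otimes g$ with $\norm f=\norm g=1$ is peaked over $(\R f,\R g)$ with one peak. Let $\mu_1$ be the point mass at that peak. Suppose that $T_n$ is peaked over $(F_n,G_n)$ with $n$ peaks $(x_j,y_j)$, which carry a probability $\mu_n$. Obtain $T_{n+1}$ by applying Proposition \ref{prop:split} to a peak of largest mass. Define $\mu_{n+1}$ by dividing that mass equally between its two successors and passing every other mass to the corresponding new peak. The largest mass $m_n$ of $\mu_n$ tends to $0$.

It remains to choose the tolerances. Let $x_j^*\in F_n$ be biorthogonal to the $x_j$, and put $A_{n,j}=x_j^*\otimes T_n(x_j,\cdot)\in F_n\otimes G_n$. Then $A_{n,j}(x_i,y_i)=1_{i=j}$. By compactness, there is $0<\rho_n<1/n$ such that, if $p\in\Omega$ and $T_n(p)\geq1-\rho_n$, then $(A_{n,j}(p))_j$ is within $1/n$ of a canonical basis vector of $\ell_\infty^n$. We take the tolerances so small that
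\[\norm{T_i-T_n}<\rho_n\quad\text{and}\quad\int A_{n,j}\,d\mu_i<m_n+\frac1n\qquad(j\leq n\leq i).\]
This is possible because each step has to preserve only finitely many strict inequalities.

Let $T=\lim T_n$. All the peaks lie in $\Omega_0=B_{X_0}\times B_{Y_0}$ for some separable closed subspaces $X_0$ and $Y_0$. This set is weakly compact, and its weak and norm Borel sets coincide. Let $\mu$ be a weak$^*$ cluster point of $(\mu_n)$ among the probabilities on $\Omega_0$, and consider the Bochner integral
\[u=\int_{\Omega_0}x\otimes y\,d\mu(x,y)\in X\pten Y.\]
Then $T(u)=\norm T=\norm u=1$, and $A_{n,j}(u)\leq m_n+1/n$ for all $n$ and $j$.

Suppose that $u=\sum_i\lambda_ia_i\otimes b_i$ with $\lambda_i>0$, $\sum_i\lambda_i=1$ and $(a_i,b_i)\in\Omega$. Then $T(a_i,b_i)=1$, and so $T_n(a_i,b_i)\geq1-\rho_n$ for all $i$ and $n$. Given $n$, choose $j$ with $A_{n,j}(a_1,b_1)\geq1-1/n$. Since $A_{n,j}(a_i,b_i)\geq-1/n$ for every $i$,
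\[\lambda_1-\frac1n\leq A_{n,j}(u)\leq m_n+\frac1n .\]
Letting $n\to\infty$ gives $\lambda_1=0$, a contradiction.
\end{proof}

\begin{rema}
If $1/p+1/q<1$, then $p>2$ or $q>2$. So, for real scalars, the failure of \eqref{eq:all} found in \cite{HKMR} persists under all Fr\'echet differentiable renormings of $\ell_p$ and $\ell_q$.
\end{rema}

\section{Reflexive spaces for which every tensor attains its norm}\label{sect:suf}

We now show that the conclusion of Theorem \ref{thm:main} cannot be improved. The idea is to concentrate the curvature of a ball on countably many small pieces.

\begin{defi}
Let $c>0$. A Banach space $X$ is \emph{$c$-curved} if $\ext B_X$ is a countable union of sets $A$ such that $f(x-x')\geq c\norm{x-x'}^2$ whenever $x,x'\in A$, $f\in S_{X^*}$ and $f(x)=1$.
\end{defi}

By \eqref{eq:2exp}, a 2-uniformly convex space and all its subspaces are $c$-curved for a common $c$. As in \cite{GGR,HKMR}, we obtain optimal representations from representing measures. Here the measures are atomic even though both balls have uncountably many extreme points.

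\begin{lema}\label{lema:criterion}
Let $X$ and $Y$ be separable reflexive spaces, one of them with the approximation property. If $X$ is $c_1$-curved, $Y$ is $c_2$-curved and $4c_1c_2>1$, then $\NA_\pi(X\pten Y)=X\pten Y$.
\end{lema}

\begin{proof}
The separable space $X\pten Y$ is the dual of $X^*\widehat\otimes_\varepsilon Y^*$ \cite[Theorem 5.33]{Ryan}. The extreme points of its ball are the tensors $x\otimes y$ with $x\in\ext B_X$ and $y\in\ext B_Y$ \cite{RS}. By Choquet's theorem, a norm-one tensor $u$ is the barycentre of a probability $\mu$ on these points. By separability the barycentre is a Bochner integral. So, if $T(u)=\norm T=1$, then $T=1$ $\mu$-almost everywhere. It suffices to show that $\cN(T)$ contains only countably many pairs of extreme points.

Let $(x,y)$ and $(x',y')$ be two such pairs, with $x,x'$ in the same piece of $\ext B_X$ and $y,y'$ in the same piece of $\ext B_Y$. We have $1-T(x,y')=T(x,y-y')=T(x'-x,y')$, and similarly for $1-T(x',y)$. The sum of these two numbers is $T(x-x',y-y')$. Hence
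\[\norm{x-x'}\norm{y-y'}\geq2\max\{c_1\norm{x-x'}^2,\ c_2\norm{y-y'}^2\}.\]
Since $4c_1c_2>1$, this forces $x=x'$ and $y=y'$.
\end{proof}

A basis has a \emph{lower $p$-estimate} if $\sum_i\norm{y_i}^p\leq C\norm{\sum_iy_i}^p$ for all finite block sequences $(y_i)$. The model for the next result is $Y=\ell_p$.

\begin{thm}\label{thm:renorm}
Let $X$ have a 2-uniformly convex norm. Let $Y$ have martingale cotype 2 and a basis with a lower $p$-estimate for some $1<p<2$. Then $Y$ has an equivalent uniformly smooth norm for which
\[\NA_\pi(X\pten Y)=X\pten Y\qquad\text{and}\qquad\NA_\pi(Y\pten Y)=Y\pten Y.\]
\end{thm}

\begin{proof}
Every tensor in $X\pten Y$ comes from a tensor of the same norm in $X_0\pten Y$, for some separable $X_0\subseteq X$. By Lemma \ref{lema:criterion}, it is therefore enough to find uniformly smooth renormings of $Y$ which are $c_2$-curved with $c_2$ arbitrarily large.

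Let $P_n$ be the basis projections and $Q_n=I-P_n$. Replace $\norm y$ by the supremum of $(\sum_i\norm{y|_{I_i}}^p)^{1/p}$ over finite families of disjoint finite intervals. This is an equivalent norm, and now
\[\norm y^p\geq\norm{P_ny}^p+\norm{Q_ny}^p .\]

We also fix an equivalent norm $|\cdot|\geq\norm\cdot$ which is uniformly smooth and satisfies \eqref{eq:2conv} with a constant $c\leq\frac14$. It exists by the averaging method of \cite{JZ}. Indeed, take equivalent norms $N$ and $N_0$ on the superreflexive space $Y^*$, the first uniformly convex and the second 2-uniformly smooth. Put $N_j(g)^2=\inf_h\{N(h)^2+jN_0(g-h)^2\}$. The second differences of $N_j^2$ with step $h$ are at most $CjN_0(h)^2$, and $N_j\to N$ uniformly on bounded sets. So $(\sum_j2^{-j}N_j^2)^{1/2}$ is both 2-uniformly smooth and uniformly convex, and we take a multiple of its predual norm.

Fix $R>1$. Choose polyhedral norms $\nu_n$ on $P_nY$ with $(1-2^{-n})\norm\cdot\leq\nu_n\leq\norm\cdot$, and put
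\[K_n=\{y\in Y:\ \nu_n(P_ny)+R|Q_ny|^2\leq1,\ \ R^2|Q_ny|^2\leq1\},\qquad K=\bigcup_nK_n.\]
The sets $K_n$ are closed, convex, symmetric and contained in $3B_Y$. If $y\in B_Y$, then $Q_ny\to0$. Since $p<2$, for large $n$ we have
\[\nu_n(P_ny)\leq1-\tfrac1p\norm{Q_ny}^p\leq1-R|Q_ny|^2 .\]
Thus $B_Y\subseteq K$. If $y_i\in K_{n_i}$, $n_i\to\infty$ and $y_i\to y$ weakly, then $\norm{P_my}\leq\limsup_i\norm{P_{n_i}y_i}\leq1$ for every $m$, and so $y\in B_Y$. Hence $K$ is weakly compact.

By Milman's converse to the Krein--Milman theorem, each extreme point of $K'=\overline{\conv}\,K$ lies in some $K_n$ and is extreme there. So it has the form
\[y=(1-R|z|^2)v+z,\qquad z\in Q_nY,\quad|z|\leq1/R,\]
where $v$ is a vertex of the ball of $\nu_n$. This divides $\ext K'$ into countably many classes, indexed by $(n,v)$. Let $y,y'$ be in the same class, with tails $z,z'$. Then $\norm{y-y'}\leq5|z-z'|$. At $(y+y')/2$, both expressions defining $K_n$ are at most $1-cR|z-z'|^2$, by \eqref{eq:2conv}. So this midpoint lies in $(1-cR|z-z'|^2)^{1/2}K_n$. If $g\in Y^*$ attains its maximum over $K'$ at $y$, it follows that
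\begin{equation}\label{eq:piece}
g(y-y')\geq cR\,g(y)|z-z'|^2\geq\tfrac c{25}R\norm g\norm{y-y'}^2 .
\end{equation}

The new unit ball is $B=K'+\frac1RB_{|\cdot|}$. It satisfies $B_Y\subseteq B\subseteq4B_Y$. Its dual norm is the sum of two equivalent norms, one of them uniformly convex, so the new norm is uniformly smooth. Write each $y\in\ext B$ as $y_1+y_2$ with $y_1\in\ext K'$ and $|y_2|\leq1/R$, and give it the class of $y_1$. A functional $g$ attaining its maximum over $B$ at $y$ attains its maxima over the two summands at $y_1$ and $y_2$. If $y'$ is in the same class as $y$, then \eqref{eq:piece} and \eqref{eq:2exp} give
\[g(y-y')\geq c'R\norm g\big(\norm{y_1-y_1'}^2+\norm{y_2-y_2'}^2\big)\geq\tfrac{c'}2R\norm g\norm{y-y'}^2,\]
with $c'>0$ independent of $R$. So $Y$ with the new norm is $(c'R/8)$-curved.
\end{proof}

Together, the two theorems give the announced characterization.

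\begin{coro}\label{cor:char}
For an infinite-dimensional reflexive space $X$ and $1<p<2$, the following are equivalent.
\begin{itemize}
\item[i)] $X$ has martingale cotype 2.
\item[ii)] $X$ and $\ell_p$ have equivalent uniformly smooth norms for which every tensor in $X\pten\ell_p$ attains its norm.
\item[iii)] There are an equivalent Fr\'echet differentiable norm on $X$ and an infinite-dimensional reflexive space $Y$ with a Fr\'echet differentiable norm such that every tensor in $X\pten Y$ attains its norm.
\end{itemize}
\end{coro}

\begin{proof}
For i) $\Rightarrow$ ii), give $X$ a 2-uniformly convex and uniformly smooth norm as in the previous proof, and apply Theorem \ref{thm:renorm}. The implication ii) $\Rightarrow$ iii) is clear, and iii) $\Rightarrow$ i) is Theorem \ref{thm:main}.
\end{proof}

\begin{coro}\label{cor:lp}
Let $1<p,q<\infty$. The spaces $\ell_p$ and $\ell_q$ have equivalent Fr\'echet differentiable norms for which every tensor in $\ell_p\pten\ell_q$ attains its norm if and only if $p,q\leq2$.
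\end{coro}

\begin{proof}
Necessity follows from Theorem \ref{thm:main}. If $p=q=2$, the Schmidt decomposition is an optimal representation. Theorem \ref{thm:renorm} covers the other cases.
\end{proof}

Two points remain open.

\begin{question}
Does Theorem \ref{thm:main} hold for infinite-dimensional reflexive spaces without any smoothness assumption? Can $L_p[0,1]$, $1<p<2$, and $\ell_2$ be renormed so that every tensor in their projective tensor product attains its norm?
\end{question}

\section{Norm-attainment for every $Y$, and for most tensors}\label{sect:univ}

The spaces $\ell_1(\Gamma)$ satisfy \eqref{eq:all} for every $Y$, and it is shown in \cite{GG} that property $\alpha$ is not enough for this. In fact there are no further examples.

\begin{thm}\label{thm:univ}
For a Banach space $X$, the following are equivalent.
\begin{itemize}
\item[i)] $\NA_\pi(X\pten Y)=X\pten Y$ for every Banach space $Y$.
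\item[ii)] $X$ is isometric to $\ell_1(\Gamma)$ for some set $\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
The implication ii) $\Rightarrow$ i) is \cite[Proposition 3.6]{DJRR}. Assume i). Let $E$ be a finite-dimensional subspace of a Banach space $G$, with quotient map $q\colon G\to G/E$. Consider
\[Y=\Big\{(g,z)\in G\times\ell_1(G/E):\sum_nz_n=qg\Big\},\quad\norm{(g,z)}=\max\{\norm g,\norm z_1\}+\sum_n\frac{\norm{z_n}}n.\]
Let $J_ng=(g,z)$, where $z$ has $qg$ in position $n$ and zeros elsewhere. Then $\norm{J_n}\leq1+1/n$, and all the $J_n$ agree on $E$. So, for $u\in X\otimes E$, the tensor $\tilde u=(I\otimes J_n)u$ does not depend on $n$, and $\norm{\tilde u}\leq\norm u_{X\pten G}$. Take an optimal representation $\tilde u=\sum_ix_i\otimes(g_i,z^i)$ with $x_i\neq0$. Then $u=\sum_ix_i\otimes g_i$ in $X\pten G$, and
\[\norm u_{X\pten G}\leq\sum_i\norm{x_i}\norm{g_i}\leq\sum_i\norm{x_i}\norm{(g_i,z^i)}\leq\norm u_{X\pten G}.\]
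Hence $z^i=0$, and so $g_i\in E$, for every $i$. As $E$ is complemented in $G$, the series also represents $u$ in $X\pten E$. Therefore $\norm u_{X\pten E}=\norm u_{X\pten G}$.

Algebraic tensors have finite rank, so $X\pten E\to X\pten G$ is isometric for every Banach space $G$ and every closed subspace $E$. By Grothendieck's theorem \cite{Gro}, this means that $X$ is isometric to some $L_1(\mu)$. Finally, i) with $Y=\ell_2^2$ and \cite[Corollary 3.9]{GG} show that $\mu$ is purely atomic.
\end{proof}

We finish by showing that there is no isomorphic obstruction if ``every tensor'' is weakened to ``residually many tensors''.

\begin{thm}\label{thm:residual}
Let $X$ and $Y$ be separable Banach spaces, with $X$ infinite-dimensional, and let $\varepsilon>0$. There is an equivalent norm on $X$, with ball $B_X\subseteq B\subseteq(1+\varepsilon)B_X$, for which $\NA_\pi(X\pten Y)$ is residual.
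\end{thm}

\begin{proof}
Fix $1+\varepsilon=\lambda_0>\lambda_1>\dots>1$ and put $\theta_k=1-\lambda_k/\lambda_{k-1}$. Fix sequences which are dense in $B_X$ and in $X\pten Y$, with each term repeated infinitely often. We construct finite linearly independent sets $\emptyset=D_0\subseteq D_1\subseteq\cdots$ with $D_k\setminus D_{k-1}\subseteq\lambda_{k-1}B_X$.

Given $D_{k-1}$, let $\norm\cdot_k$ be the projective norm obtained when $X$ has the ball $\aconv(D_{k-1}\cup\lambda_{k-1}B_X)$. Choose $D_k$ and a tensor $u_k=\sum_{x\in D_k}x\otimes y_x$, within $1/k$ of the $k$-th fixed tensor, such that
\[\sum_{x\in D_k}\norm{y_x}<\norm{u_k}_k+\theta_k/k.\]
For this, take an almost optimal finite representation of a nearby algebraic tensor with first factors in $D_{k-1}\cup\lambda_{k-1}B_X$, and perturb the new vectors slightly to make them independent. We also include in $D_k$ a vector within $1/k$ of the $k$-th fixed point of $B_X$.

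Put $D=\bigcup_kD_k$ and $B=\overline{\aconv}\,D$, and use this ball from now on. The map $Q\colon\ell_1(D,Y)\to X\pten Y$, $Qz=\sum_xx\otimes z_x$, is a quotient operator. Let
\[\mathcal R(u,\eta)=\{z:Qz=u,\ \norm z<\norm u+\eta\},\]
and let $O_n$ be the set of $u$ with $\operatorname{diam}\mathcal R(u,\eta)<1/n$ for some $\eta>0$. The set $O_n$ is open: if $\norm{u'-u}<\eta/3$, then a translate of $\mathcal R(u',\eta/3)$ lies in $\mathcal R(u,\eta)$. If $u\in\bigcap_nO_n$, then minimizing sequences of preimages of $u$ converge, so $u$ attains its norm. It remains to show that $O_n$ is dense.

Fix $k$, and write $z=z_1+z_2$ for the parts of $z$ supported on $D_k$ and on $D\setminus D_k$. Since $D\setminus D_k\subseteq\lambda_kB_X$, if $Qz=u_k$ then
\[\norm{u_k}-\theta_k/k<\norm{u_k}_k\leq\norm z-\theta_k\norm{z_2}.\]
Hence $\tau:=\lim_{\eta\to0}\sup\{\norm{z_2}:z\in\mathcal R(u_k,\eta)\}\leq1/k$. Given $\eta_0>0$, choose $\eta<\eta_0$ such that $\norm{z_2}\leq\tau+\eta_0$ on $\mathcal R(u_k,2\eta)$. Then choose $z\in\mathcal R(u_k,\eta)$ with $\norm{z_2}\geq\tau-\eta_0$. Put $u=Qz_1$, so that $\norm{u-u_k}\leq1/k+\eta_0$.

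If $z'\in\mathcal R(u,\eta)$, then $\norm{z'}+\norm{z_2}<\norm{u_k}+2\eta$. So $z'+z_2\in\mathcal R(u_k,2\eta)$, which gives $\norm{u_k}\leq\norm{z_1'}+\tau+\eta_0$. Together these inequalities yield $\norm{z_2'}<4\eta_0$. Now $Q(z_1'-z_1)=-Qz_2'$, and $Q$ is bounded below on $\ell_1(D_k,Y)$ because $D_k$ is independent. Thus $\norm{z'-z_1}\leq C_k\eta_0$, with $C_k$ independent of $\eta_0$. So $u\in O_n$ when $\eta_0$ is small, and density follows.
\end{proof}

\begin{rema}
The residual set can be proper. Since $X=\ell_2$ is not an $L_1$-space, there are finite-dimensional spaces $E\subseteq G$ such that $X\pten E\to X\pten G$ is not isometric. This persists under sufficiently small renormings of $X$. Let $Y$ be the separable space built from $E$ and $G$ in the proof of Theorem \ref{thm:univ}. That proof shows that \eqref{eq:all} fails for all these renormings, while Theorem \ref{thm:residual} makes $\NA_\pi(X\pten Y)$ residual for one of them.
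\end{rema}

\end{document}
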